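# Online unconstrained submodular maximization with preemption: from 1/e to 0.47

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buchbinder, Feldman and Schwartz gave a $1/e$-competitive algorithm for maximizing a non-negative submodular function online with preemption, and showed that no algorithm beats $4/5$. We give a polynomial-time $0.47$-competitive algorithm. No polynomial-time algorithm can beat $1/2$, even offline. We also lower the unconditional upper bound from $4/5$ to $3/4$. All proofs can be checked by hand.

## 1. Introduction

### The model

A non-negative submodular function $f$ and an order $u_1,u_2,\dots$ of its ground set are fixed in advance. The algorithm does not know the length of the sequence. At time $t$, element $u_t$ arrives, and the algorithm may query $f$ on subsets of $N_t=\{u_1,\dots,u_t\}$. It then chooses
$$S_t\subseteq S_{t-1}\cup\{u_t\},\qquad S_0=\varnothing .$$
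Thus it may discard elements at any time, but it never recovers a rejected or discarded element. The algorithm is *$\rho$-competitive* if, on every instance and at every time $t$,
$$\mathbb E f(S_t)\ge \rho\cdot \mathrm{OPT}_t,\qquad \mathrm{OPT}_t=\max_{O\subseteq N_t}f(O).$$
This is the unconstrained model of Buchbinder, Feldman and Schwartz [1]. As there, algorithms may draw uniformly random reals, and we count arithmetic operations at unit cost.

### Previous results

The main theorem of [1] for this model gives competitive ratio $1/e\approx0.3679$, and $1/e-\varepsilon$ in polynomial time. The same paper proves an upper bound of $4/5$ for all randomized algorithms. To my knowledge, neither bound has been improved.

Offline, $1/2$ is achievable [3], and beating $1/2$ by a constant requires exponentially many value queries [2]. This barrier also applies online.

Related work treats other settings:

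- Preemption under matroid constraints is studied in [4].
- For directed cut functions, [1] obtains $0.483$ from an oblivious algorithm of Feige and Jozeph [5]. The best oblivious ratio was raised to $0.4853$ in [6].
- Random arrival order without preemption is studied in [7].
- The online results of [8, 9] concern regret against a sequence of objectives, and impose no restriction of the form $S_t\subseteq S_{t-1}\cup\{u_t\}$.

### New results

**Theorem 1.** There is a $0.4704$-competitive algorithm for non-negative submodular functions. For every $\varepsilon\in(0,1)$, there is a $(0.4704-\varepsilon)$-competitive algorithm that processes the $t$-th arrival in time polynomial in $t$ and $1/\varepsilon$. In particular, ratio $0.47$ is achievable in polynomial time.

**Theorem 2.** No randomized algorithm has competitive ratio greater than $3/4$. This holds with unlimited computation, even for the cut function of a weighted directed path that is known in advance.

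| | Previous | This paper |
|---|---|---|
| Algorithm, unlimited time | $1/e$ [1] | **0.4704** |
| Algorithm, polynomial time | $1/e-\varepsilon$ [1] | **0.4704 − ε** |
| Upper bound, polynomial time | $1/2$ [2] | unchanged |
| Upper bound, unlimited time | $4/5$ [1] | **3/4** |

Our method also improves the analysis of the original algorithm. That algorithm, however, cannot reach the ratio of Theorem 1.

**Theorem 3.** The competitive ratio of the algorithm *Marginal Choice* of [1] is at least $\sqrt2-1\approx0.4142$ and at most $2\sqrt3-3\approx0.4641$.

### Ideas and credit

We take three ideas from [1]. Each element is tested against random subsets of all arrived elements, using a private random threshold. The multilinear extension is integrated along a path truncated at the algorithm's solution. Samples are extended over time instead of being redrawn.

Keeping inclusion probabilities away from $0$ and $1$ is familiar from Trevisan's work on Max-DiCut [10]; see also [5]. Our inequality (7) has the shape of the linearization inequalities in [9, 11]. Its essential additional feature is that the coefficient of an element depends on no other coordinate of the solution, and can only decrease when elements arrive.

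There are two new ingredients. The first is an inequality for separately concave functions along an increasing path (Lemma 4; see [12] for the related study of separately convex functions along the diagonal). It lets us use a path on which the elements of the optimum run ahead of the other elements. The second is a condition on this path under which one test serves both kinds of element (Lemma 6). The algorithm therefore does not need to know the optimum.

## 2. Preliminaries

Fix a time $t$, and write $N=N_t$ and $M=\mathrm{OPT}_t$. For $x\in[0,1]^N$, let $R(x)$ contain each $u$ independently with probability $x_u$. The multilinear extension of $f$ is the polynomial $F(x)=\mathbb E f(R(x))$. It satisfies
$$\partial_uF(x)=\mathbb E\big[f(R(x)\cup\{u\})-f(R(x)\setminus\{u\})\big].$$
Since $0\le f\le M$ on subsets of $N$, all marginal values lie in $[-M,M]$. Submodularity gives
$$x\le x'\quad\Longrightarrow\quad \partial_uF(x)\ge \partial_uF(x'). \tag{1}$$
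In particular, $F$ is concave along non-negative directions.

Define
$$d_u(r)=\partial_uF(r\mathbf 1),\qquad r\in[0,1].$$
This function is continuous and non-increasing in $r$. For fixed $u$ and $r$ it is also non-increasing in the time $t$, because an arrival can only enlarge the random set.

We use a parameter $a\in(0,1)$, which will be the competitive ratio. Put
$$b=\frac{1-a}{2},\qquad \ell(z)=b+az,\qquad g_u(z)=d_u(\ell(z)).$$
The map $\ell$ sends $[0,1]$ onto $[b,1-b]$. We apply it to vectors coordinatewise.

A *curve* is a piecewise linear increasing bijection $\varphi:[0,1]\to[0,1]$ with $\varphi(z)\le z$ for all $z$. We write
$$\psi=\varphi^{-1},\qquad J=\int_0^1\varphi(z)\,dz .$$
Every function of one variable that we differentiate below is continuous and piecewise continuously differentiable.

## 3. A lower bound on the multilinear extension

Throughout this section, fix a curve $\varphi$ and a parameter $a$ with
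$$a^2J\le b^2. \tag{2}$$
For $s\in[0,1]$, let
$$p(s)=\ell(s),\qquad q(s)=\ell(\varphi(s)).$$
The path $(p(s),q(s))$ runs from $(b,b)$ to $(1-b,1-b)$, and $q(s)\le p(s)$ throughout. For a polynomial $H$ in two variables, with partial derivatives $H_1$ and $H_2$, define the linear functional
$$L(H)=H(b,b)+\int_0^1H_1(p(s),q(s))\,p'(s)\,ds .$$

**Lemma 4.** Let $G$ be a polynomial that is non-negative on $[0,1]^2$ and concave there in each variable separately. Then $L(G)\ge a\,G(1,0)$.

*Proof.* Let $D(p,q)=p(1-q)$ and $H=G-G(1,0)D$. We have $\int_0^1qp'\,ds=ab+a^2J$ and $1-a-b=b$. Hence, by (2),
$$L(D)=b(1-b)+a-ab-a^2J=a+b^2-a^2J\ge a .$$
It therefore suffices to show that $L(H)\ge0$.

The function $H$ is separately concave, since $D$ is affine in each variable. It vanishes at $(1,0)$ and agrees with $G$ at the other three corners. Thus it is non-negative at all four corners, and so on the whole square.

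Let $h(s)$, $A(s)$ and $B(s)$ be the values of $H$, $H_1$ and $H_2$ at $(p(s),q(s))$. A concave function lies below its tangents, so
$$h+(1-p)A\ge H(1,q)\ge0,\qquad h-qB\ge H(p,0)\ge0. \tag{3}$$

Define
$$I(s)=\int_s^1q(r)p'(r)\,dr,\qquad w(s)=\frac{I(s)}{q(s)(1-p(s))}.$$
The denominator is at least $b^2>0$. Clearly $w\ge0$ and $w(1)=0$. The function $q(1-p)-I$ has derivative $(1-p)q'\ge0$, and its value at $s=0$ is $b^2-a^2J\ge0$. Hence $w\le1$.

Differentiating $w\,q(1-p)=I$ gives
$$w'=-\frac{wq'}{q}-\frac{(1-w)p'}{1-p}.$$
Together with $h'=Ap'+Bq'$, this yields the identity
$$Ap'-(wh)'=\frac{(1-w)p'}{1-p}\,\big[h+(1-p)A\big]+\frac{wq'}{q}\,\big[h-qB\big].$$
The right side is non-negative by (3). Integrating over $[0,1]$, we obtain
$$L(H)=h(0)+\int_0^1Ap'\,ds\ \ge\ h(0)+w(1)h(1)-w(0)h(0)=(1-w(0))\,h(0)\ge0. \qquad\blacksquare$$

For $u\in N$ and $y\in[0,1]$, define
$$U_u(y)=\int_y^1g_u(\varphi(s))\,ds,\qquad V_u(y)=\int_0^yg_u(\psi(s))\,ds .$$

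**Proposition 5.** For every $y\in[0,1]^N$ and every $O\subseteq N$,
$$F(\ell(y))\ \ge\ a\,f(O)-a\sum_{u\in O}U_u(y_u)+a\sum_{u\in N\setminus O}V_u(y_u). \tag{4}$$

*Proof.* Let
$$G(p,q)=F(p\mathbf 1_O+q\mathbf 1_{N\setminus O}),\qquad \gamma(s)=p(s)\mathbf 1_O+q(s)\mathbf 1_{N\setminus O}.$$
The polynomial $G$ is non-negative and, by (1), separately concave on $[0,1]^2$. Since $G(1,0)=f(O)$, Lemma 4 gives $L(G)\ge af(O)$.

Put $x=\ell(y)$, and consider the coordinatewise minimum $\gamma(s)\wedge x$. This path runs from $b\mathbf 1$ to $x$. A coordinate $u\in O$ increases at speed $a$ until $s=y_u$, and then stops. A coordinate $u\notin O$ increases at speed $a\varphi'(s)$ until $s=\psi(y_u)$, and then stops.

By (1), $\partial_uF(\gamma(s)\wedge x)\ge\partial_uF(\gamma(s))$. The chain rule therefore gives
$$F(x)\ge G(b,b)+a\sum_{u\in O}\int_0^{y_u}\partial_uF(\gamma(s))\,ds+a\sum_{u\notin O}\int_0^{\psi(y_u)}\partial_uF(\gamma(s))\,\varphi'(s)\,ds .$$
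Since $G_1(p(s),q(s))=\sum_{u\in O}\partial_uF(\gamma(s))$ and $p'=a$, the right side equals
$$L(G)-a\sum_{u\in O}\int_{y_u}^1\partial_uF(\gamma(s))\,ds+a\sum_{u\notin O}\int_0^{\psi(y_u)}\partial_uF(\gamma(s))\,\varphi'(s)\,ds .$$

Finally, $q(s)\mathbf 1\le\gamma(s)\le p(s)\mathbf 1$, so (1) implies
$$g_u(s)\le\partial_uF(\gamma(s))\le g_u(\varphi(s)).$$
Each integral in the first sum is thus at most $U_u(y_u)$. Each integral in the second sum is at least $\int_0^{\psi(y_u)}g_u(s)\varphi'(s)\,ds$, which equals $V_u(y_u)$ by the substitution $r=\varphi(s)$. $\blacksquare$

## 4. Choosing the curve

To use (4) without knowing $O$, we want a value $y_u$ with both $U_u(y_u)\le0$ and $V_u(y_u)\ge0$. Lowering the curve decreases $J$ and allows a larger $a$ in (2), but it makes these two requirements harder to meet together. The following condition keeps them compatible.

Call a curve *admissible* if
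$$\sqrt{\varphi(z)}+\sqrt{1-\psi(z)}\ge1\qquad\text{for all }z\in[0,1]. \tag{5}$$
Define the *score* of $u$ at $y\in[0,1]$ by
$$\lambda_u(y)=\int_0^1g_u(\psi(\tau y))\,d\tau .$$
The score is continuous and non-increasing in $y$. It is also non-increasing in time.

**Lemma 6.** If $\varphi$ is admissible, then for all $u$ and all $y\in[0,1]$,
$$V_u(y)=y\,\lambda_u(y),\qquad U_u(y)\le(1-y)\,\lambda_u(y). \tag{6}$$

*Proof.* The equality is the substitution $s=\tau y$.

For the inequality, fix $\tau\in[0,1]$ and put $z=\varphi(y+\tau(1-y))$. Then $1-\psi(z)=(1-y)(1-\tau)$. By (5) and the Cauchy–Schwarz inequality,
$$\sqrt{\varphi(z)}\ge1-\sqrt{(1-y)(1-\tau)}\ge\sqrt{\tau y}.$$
Hence $z\ge\psi(\tau y)$. Since $g_u$ is non-increasing,
$$U_u(y)=(1-y)\int_0^1g_u\big(\varphi(y+\tau(1-y))\big)\,d\tau\le(1-y)\int_0^1g_u(\psi(\tau y))\,d\tau. \qquad\blacksquare$$

Combining (4) and (6) gives our main inequality. For an admissible curve satisfying (2), and for all $y\in[0,1]^N$ and $O\subseteq N$,
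$$\boxed{\,F(\ell(y))\ \ge\ a\,f(O)+a\sum_{u\in N}\big(y_u-\mathbf 1_O(u)\big)\,\lambda_u(y_u).\,} \tag{7}$$

**Lemma 7.** There is an admissible curve with $J=0.31664$. It satisfies (2) for $a=0.4704$ and $b=0.2648$.

*Proof.* Let $\varphi$ interpolate the following points linearly.

| $1000z$ | 0 | 86 | 160 | 250 | 360 | 500 | 640 | 750 | 840 | 914 | 960 | 982 | 1000 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $1000\varphi(z)$ | 0 | 18 | 40 | 86 | 160 | 250 | 360 | 500 | 640 | 750 | 840 | 914 | 1000 |

This is a curve. Its graph is invariant under $(z,r)\mapsto(1-r,1-z)$, so $1-\psi(z)=\varphi(1-z)$. Condition (5) becomes
$$\sqrt{\varphi(z)}+\sqrt{\varphi(1-z)}\ge1,$$
and by symmetry it suffices to check this on $[0,1/2]$.

Between consecutive values of $z$ in the next table, both $\varphi(z)$ and $\varphi(1-z)$ are affine, so the left side is concave. It is therefore enough to check the listed values. In each row, the last two entries sum to $1$.

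| $z$ | $\varphi(z)$ | $\varphi(1-z)$ | $\sqrt{\varphi(z)}\ge$ | $\sqrt{\varphi(1-z)}\ge$ |
|---|---|---|---|---|
| 0 | 0 | 1 | 0 | 1 |
| 0.018 | 0.00376… | 0.914 | 0.06 | 0.94 |
| 0.040 | 0.00837… | 0.840 | 0.09 | 0.91 |
| 0.086 | 0.018 | 0.750 | 0.134 | 0.866 |
| 0.160 | 0.040 | 0.640 | 0.2 | 0.8 |
| 0.250 | 0.086 | 0.500 | 0.293 | 0.707 |
| 0.360 | 0.160 | 0.360 | 0.4 | 0.6 |
| 0.500 | 0.250 | 0.250 | 0.5 | 0.5 |

Thus $\varphi$ is admissible. Adding the areas of the twelve trapezoids under its graph gives
$$\begin{aligned}10^6J={}&774+2146+5670+13530+28700+42700\\&+47300+51300+51430+36570+19294+17226=316640 .\end{aligned}$$
Finally, $a^2J=0.070064\ldots<0.070119\ldots=b^2$. $\blacksquare$

## 5. The algorithm: proof of Theorem 1

Use the curve and the parameters of Lemma 7.

### 5.1 The algorithm with exact scores

> When $u$ arrives, independently give it one of three labels: *in* with probability $b$, *out* with probability $b$, or *tested* with probability $a$. Also draw an independent uniform threshold $\theta_u\in[0,1]$.
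>
> At time $t$, let $S_t$ consist of the arrived elements labelled *in*, together with the arrived *tested* elements whose current score satisfies $\lambda_u(\theta_u)\ge0$.

Scores depend only on the values of $f$ on subsets of $N_t$, and they never increase over time. An element that fails its test therefore fails at all later times. Hence $S_t\subseteq S_{t-1}\cup\{u_t\}$, as the model requires.

Fix $t$, and let $y_u=\Pr[\lambda_u(\theta_u)\ge0]$. Membership of $u$ in $S_t$ depends only on the random choices made for $u$, and has probability $b+ay_u$. The memberships are thus independent, and
$$\mathbb Ef(S_t)=F(\ell(y)).$$

Since $\lambda_u$ is continuous and non-increasing,
$$y_u>0\ \Longrightarrow\ \lambda_u(y_u)\ge0,\qquad\qquad y_u<1\ \Longrightarrow\ \lambda_u(y_u)\le0 .$$
Every term of the sum in (7) is therefore non-negative. Taking $O$ to be optimal gives $\mathbb Ef(S_t)\ge0.4704\cdot\mathrm{OPT}_t$.

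### 5.2 Polynomial time

We replace each score by an empirical average. For the $j$-th element $u=u_j$, set
$$\delta_j=\frac{\varepsilon}{2j^2},\qquad K_j=\left\lceil2\delta_j^{-2}\ln(1/\delta_j)\right\rceil .$$

When $u$ arrives, draw independent uniform numbers $\tau_1,\dots,\tau_{K_j}\in[0,1]$. Create sets $R_1,\dots,R_{K_j}$, where $R_k$ contains each earlier element independently with probability
$$r_k=\ell(\psi(\tau_k\theta_u)).$$
Whenever another element arrives later, add it to $R_k$ independently with the same probability $r_k$. All these random choices are private to $u$. The sets $R_k$ are formed from all arrived elements, whether or not they belong to the solution.

The test for $u$ now asks whether
$$\widehat\lambda_u=\frac1{K_j}\sum_{k=1}^{K_j}\big(f(R_k\cup\{u\})-f(R_k)\big)\ \ge\ 0 .$$
The sets $R_k$ only grow and never contain $u$. By submodularity, $\widehat\lambda_u$ never increases, so the algorithm again obeys the model. Processing time $t$ takes at most
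$$2\sum_{j\le t}K_j=O\big(\varepsilon^{-2}t^5\log(2t/\varepsilon)\big)$$
queries and polynomial time.

To bound the ratio, fix $t$ and assume $M=\mathrm{OPT}_t>0$, since otherwise there is nothing to prove. Let $y_u=\Pr[\widehat\lambda_u\ge0]$, where the probability covers both the threshold and the samples. Memberships are still independent, so $\mathbb Ef(S_t)=F(\ell(y))$.

**Claim.** For $u=u_j$, we have $V_u(y_u)\ge-2\delta_jM$ and $U_u(y_u)\le2\delta_jM$.

*Proof.* Write $\delta=\delta_j$, and let $\pi(\theta)=\Pr[\widehat\lambda_u\ge0\mid\theta_u=\theta]$. Then $y_u=\int_0^1\pi(\theta)\,d\theta$.

Given $\theta_u=\theta$, the estimate $\widehat\lambda_u$ is an average of $K_j$ independent variables in $[-M,M]$, each with mean $\lambda_u(\theta)$. By Hoeffding's inequality, a deviation of at least $\delta M$ in a given direction has probability at most $e^{-K_j\delta^2/2}\le\delta$. Hence
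$$\lambda_u(\theta)\le-\delta M\ \Longrightarrow\ \pi(\theta)\le\delta,\qquad\quad \lambda_u(\theta)\ge\delta M\ \Longrightarrow\ \pi(\theta)\ge1-\delta. \tag{8}$$
Also, $U_u$ and $V_u$ are $M$-Lipschitz, with $V_u(0)=U_u(1)=0$.

The bound on $V_u$ is immediate if $y_u\le\delta$. Otherwise put $\theta=y_u-\delta>0$. If $\lambda_u(\theta)\le-\delta M$, then (8) and the monotonicity of $\lambda_u$ give
$$y_u\le\theta+(1-\theta)\delta<y_u,$$
a contradiction. So $\lambda_u(\theta)>-\delta M$, and (6) gives
$$V_u(y_u)\ge\theta\lambda_u(\theta)-\delta M\ge-2\delta M .$$

The bound on $U_u$ is immediate if $y_u\ge1-\delta$. Otherwise put $\theta=y_u+\delta<1$. If $\lambda_u(\theta)\ge\delta M$, then in the same way
$$y_u\ge\theta(1-\delta)>y_u,$$
a contradiction. So $\lambda_u(\theta)<\delta M$, and (6) gives
$$U_u(y_u)\le(1-\theta)\lambda_u(\theta)+\delta M\le2\delta M. \qquad\square$$

Apply Proposition 5 with an optimal set $O$. By the claim,
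$$\mathbb Ef(S_t)\ge aM-2aM\sum_{j\ge1}\delta_j=\Big(a-\frac{a\pi^2}{6}\,\varepsilon\Big)M\ge(a-\varepsilon)M .$$
This proves Theorem 1. $\blacksquare$

**Remark.** No query depends on the answer to another query. Run offline, the algorithm is therefore a $0.47$-approximation for unconstrained submodular maximization that uses a single round of value queries. Its output need not be one of the queried sets. The non-adaptive algorithm of [2] has ratio $1/3-o(1)$.

## 6. The upper bound: proof of Theorem 2

Take vertices $u_0,u_1,\dots,u_n$. For $1\le j\le n$, include an arc $u_j\to u_{j-1}$ of weight $2^j$. The vertices $u_1,\dots,u_n$ arrive in order, and $u_0$ never arrives. The objective is the cut function
$$f(S)=\sum_{j=1}^n2^j\,\mathbf 1[u_j\in S,\ u_{j-1}\notin S].$$
The algorithm may know the graph and the order, but not the time at which the input stops.

**The optimum.** Choosing $u_t,u_{t-2},u_{t-4},\dots$, down to $u_1$ or $u_2$, shows that $\mathrm{OPT}_t\ge\frac43(2^t-1)$. Hence
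$$\sum_{t=1}^n2^{-t}\,\mathrm{OPT}_t\ge\frac43(n-1). \tag{9}$$

**The algorithm.** We show that every run of every algorithm satisfies
$$\sum_{t=1}^n2^{-t}f(S_t)\le n+1. \tag{10}$$

For each $j\ge1$ there is a time $T_j\in\{j,\dots,n+1\}$ such that $u_j\in S_t$ exactly when $j\le t<T_j$. Set $T_0=0$, and define
$$m_j=\min\{1,\,2^{\,j+1-T_j}\}\in[0,1],\qquad 0\le j\le n .$$
The arc $u_j\to u_{j-1}$ is cut exactly at the times $t$ with $\max\{j,T_{j-1}\}\le t<T_j$. Summing a geometric series, its contribution to the left side of (10) is
$$\max\big\{0,\ 2^{\,j+1-\max\{j,T_{j-1}\}}-2^{\,j+1-T_j}\big\}\ \le\ \max\{0,\ 2m_{j-1}-m_j\}\ \le\ 1+m_{j-1}-m_j .$$
The sum over $j$ telescopes to $n+m_0-m_n\le n+1$, which proves (10).

Take expectations in (10) and compare with (9). A $\rho$-competitive algorithm must satisfy
$$\rho\le\frac34\cdot\frac{n+1}{n-1}$$
for every $n\ge2$. Letting $n\to\infty$ proves Theorem 2. $\blacksquare$

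## 7. The original algorithm: proof of Theorem 3

Marginal Choice draws a uniform $\theta_u\in[0,1]$ for each element, and keeps $u$ while $d_u(\theta_u)\ge0$. Its expected value is $F(x)$, where $x_u=\Pr[d_u(\theta_u)\ge0]$.

**Lower bound.** Take $\varphi(z)=z$ and $a=\sqrt2-1$. Then $J=1/2$ and $b=a/\sqrt2$, so (2) holds. Fix $O\subseteq N$, and define $G$ as in Proposition 5.

Since $d_u$ is non-increasing, $x_u$ maximizes $z\mapsto\int_0^zd_u(r)\,dr$ on $[0,1]$. Integrate along the path $r\mathbf 1\wedge x$, and use first (1) and then this maximality:
$$\begin{aligned}F(x)&\ge f(\varnothing)+\sum_{u\in N}\int_0^{x_u}d_u(r)\,dr\\&\ge f(\varnothing)+\sum_{u\in O}\int_0^{1-b}d_u(r)\,dr+\sum_{u\notin O}\int_0^{b}d_u(r)\,dr\\&=F(b\mathbf 1)+\sum_{u\in O}\int_b^{1-b}d_u(r)\,dr\ =\ L(G).\end{aligned}$$
By Lemma 4, this is at least $(\sqrt2-1)f(O)$.

**Upper bound.** Take the cut function on two vertices with an arc $u\to v$ of weight $1$ and an arc $v\to u$ of weight $c=\sqrt3-1$. The optimum is $1$. Here
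$$d_u(r)=1-(1+c)r,\qquad d_v(r)=c-(1+c)r,$$
so $x_u=1/(1+c)$ and $x_v=c/(1+c)$. The expected value is
$$F(x)=\frac{1+c^3}{(1+c)^2}=2\sqrt3-3. \qquad\blacksquare$$

## 8. What remains open

These results do not determine the optimal ratio. It now lies in $[0.47,\,1/2]$ for polynomial-time algorithms, and in $[0.4704,\,3/4]$ with unlimited computation. The curve in Lemma 7 was chosen to be easy to verify and is not claimed to be optimal. The main remaining questions are whether $1/2-\varepsilon$ is achievable in polynomial time, and whether unlimited computation can beat $1/2$.
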